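# A short proof of Johns's theorem on Morse flow categories and vanishing cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johns proved that the directed Donaldson–Fukaya category attached to a Morse function with critical values 0, 2, 4 on a four-manifold is isomorphic to its flow category. We give a short proof, valid in every even dimension at least four. We move the vanishing cycles to a position in which Stokes' theorem forces every holomorphic triangle to be constant. The Floer product is then the cup product on the triple intersection. Only ordinary, transverse Floer theory is used.

## 1. Introduction

Let $N$ be a closed manifold of dimension $2n\ge4$ with a Morse–Smale pair $(f,g)$. Suppose that $f$ is self-indexing, with one maximum $x_+$, one minimum $x_-$, and all other critical points $x_j$ of index $n$. Write $\mathrm{Fl}(x,y)$ for the compact space of possibly broken negative gradient trajectories from $x$ to $y$.

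From these data Johns [J] constructs a Liouville domain $M$ with Lagrangian spheres $V_+,V_j,V_-$ (his $V_4,V_2^j,V_0$). They model the fibre and vanishing cycles of the complexification of $f$. We recall the construction in §4.1. As in [J], coefficients are $\mathbb Z/2$ and Floer groups are ungraded.

**Theorem 1.** *There are isomorphisms*
$$HF(V_+,V_j)\cong H_*(\mathrm{Fl}(x_+,x_j)),\qquad HF(V_j,V_-)\cong H_*(\mathrm{Fl}(x_j,x_-)),$$
$$HF(V_+,V_-)\cong H_*(\mathrm{Fl}(x_+,x_-))$$
*under which each triangle product $HF(V_+,V_j)\otimes HF(V_j,V_-)\to HF(V_+,V_-)$ is induced by concatenation of trajectories. That is, the directed Donaldson–Fukaya category is isomorphic to the flow category.*

### Previous work

Flow categories are due to Cohen, Jones and Segal [CJS], and the statement was essentially conjectured by Seidel [Se1, §8]. For $n=2$ it is the main theorem (Theorem B) of [J], where the case $n>2$ is sketched. That is the only proof I know of. It uses:

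- Morse–Bott Floer theory;
- an explicit classification of nonconstant triangles in an affine quadric, with a regularity and index computation for them;
- several positions of the spheres, and a computation of continuation maps between them;
- a handle decomposition of a link exterior, to compare generators and relations.

Another possible route would combine Abouzaid's $A_\infty$ model for plumbings [A] with the surgery exact triangle of Mak and Wu [MW]. I have not seen this carried out, and it would rest on two substantial theorems. Related computations for cleanly intersecting triples appear in [AS, §5]. More recently, Giroux [G] constructed the Lefschetz fibration for general Morse functions, and Fourel [Fo] identified flow categories with exit path categories.

### What is new

The proof below needs none of the four listed ingredients, and takes only definitions from [J]. It deduces Theorem 1 from a general statement that treats the three Floer groups symmetrically.

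Give $\mathbb R^2$ coordinates $z=(q,p)$ and the form $dp\wedge dq$. A **tripod** in the interior of a Liouville domain $(M,d\lambda)$ is a union $\Theta=P_1\cup P_2\cup P_3$ of compact Lagrangians with common boundary $T$, otherwise disjoint, such that:

1. a neighbourhood $W$ of $T$ is symplectically a neighbourhood of $T\times0$ in $T^*T\times\mathbb R^2$, in which $P_i$ is the product of $T$ with the ray at angle $2\pi(i-1)/3$;
2. there is a continuous function $k$ on $\Theta$ with $dk=\lambda$ on each $P_i$.

Indices are taken mod 3, and nothing is assumed connected. Let $L_i$ be $P_{i-1}\cup P_i$ with its corner rounded, by replacing the two rays near $0$ with a smooth embedded arc. Then $L_i$ is exact: a primitive is $k$ on one side of the arc and $k$ plus a constant on the other. Different roundings are joined by paths of exact Lagrangians, so they are Hamiltonian isotopic.

**Theorem 2.** *For any tripod there are isomorphisms*
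$$HF(L_1,L_2)\cong H^*(P_1),\qquad HF(L_2,L_3)\cong H^*(P_2),\qquad HF(L_1,L_3)\cong H_*(P_3),$$
*respecting the splittings by components of the $L_i$, under which the triangle product is*
$$\mu(\alpha,\beta)=\iota_*\big((\alpha|_T\smile\beta|_T)\frown[T]\big),\qquad \iota:T\hookrightarrow P_3 .$$

The idea is to round the corners so that all three $L_i$ pass through $T$. The action is then zero on $T$ and positive at all other intersection points, while the area of a triangle is *minus* the sum of the actions of its corners.

Constant triangles at isolated triple points appear in [FSS, §4c] and [Sm], and the perturbation along $T$ follows Poźniak [P]. The new contribution is the tripod position and the action argument that excludes all other triangles.

### Conventions

We follow the conventions of [J]. Cotangent bundles carry the form $dp\wedge dq$, and $\Gamma_a$ is the graph of $da$. The differential of $CF(L,L')$ counts strips with $u(s,0)\in L$, $u(s,1)\in L'$ and input at $s=-\infty$. Thus $CF(L',L)$ is the dual complex. The product
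$$\mu:HF(L_1,L_2)\otimes HF(L_2,L_3)\to HF(L_1,L_3)$$
counts triangles whose oriented boundary runs through $L_3,L_2,L_1$. Almost complex structures are compatible, may depend on the point of the domain, and are of contact type near $\partial M$.

We use the standard foundations of exact Floer theory [Se2, Ch. II]. In particular, the groups and the product are invariant under separate Hamiltonian isotopies of the Lagrangians.

## 2. Three classical lemmas

We include the short proofs, since the dependence of the constants matters.

**Lemma 3** (monotonicity, cf. [Si]). *Let $U$ be a compact region, and consider finitely many Lagrangians that are pairwise disjoint near $\partial U$. There is $\hbar>0$ such that every holomorphic strip or triangle with boundary on them, corners in $U$, and area less than $\hbar$ stays in the interior of $U$.*

*The constant depends only on $U$, the Lagrangians near $\partial U$, and a $C^0$ bound for the almost complex structures there. It can be kept fixed under $C^1$-small perturbations of the Lagrangians.*

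*Proof.* Suppose the curve passes through a point of $\partial U$. For $r$ up to a uniform $r_0$, the ball of radius $r$ about this point meets at most one Lagrangian, so it contains no corner. Let $A(r)>0$ be the Riemannian area of the curve in the ball, and $l(r)$ its length on the boundary sphere. The $C^0$ bound makes $A$ comparable to symplectic area.

The isoperimetric inequality, for short loops and for short arcs with ends on a Lagrangian, gives $A\le Cl^2$. The coarea formula gives $l\le A'$ almost everywhere. Hence $A(r_0)\ge r_0^2/4C$. ∎

Let $Q$ be a compact Riemannian manifold, possibly with boundary. In the Levi-Civita splitting of $T(T^*Q)$ into horizontal and vertical parts, put $J(h,v)=(v,-h)$. For functions $a,b$ on $Q$, let $\tau_t$ be fibrewise translation by $(1-t)\,da+t\,db$, and put $J^{a,b}_t=(\tau_t)_*J$.

**Lemma 4** (Floer [Fl]). *Suppose that $F=a-b$ is Morse, has no critical points on $\partial Q$, and satisfies $|\nabla^2F|\le1$. The $J^{a,b}$-holomorphic strips for $(\Gamma_a,\Gamma_b)$ joining intersection points are exactly the maps*
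$$u(s,t)=\tau_t(x(s),0),\qquad \dot x=\nabla F(x),$$
*with $x$ joining critical points. They are regular if $F$ is Morse–Smale.*

*Proof.* Write $u=\tau_t(x,y)$. The equation becomes
$$\partial_sx+\nabla_ty=\nabla F(x),\qquad \nabla_sy=\partial_tx,\qquad y|_{t=0,1}=0 .$$
Since $\nabla_s\partial_tx=\nabla_t\partial_sx$, we get $\nabla_s^2y+\nabla_t^2y=(\nabla^2F)\nabla_sy$. With norms in $L^2[0,1]$,
$$\tfrac12\tfrac{d^2}{ds^2}\|y\|^2=\|\nabla_sy\|^2+\|\nabla_ty\|^2+\langle(\nabla^2F)\nabla_sy,y\rangle\ge0,$$
because $\|y\|\le\|\nabla_ty\|$. As $\|y\|\to0$ at both ends, $y=0$.

The linearised operator is
$$(\xi,\nu)\mapsto(\nabla_s\xi+\partial_t\nu-(\nabla^2F)\xi,\ \nabla_s\nu-\partial_t\xi).$$
It preserves the Fourier modes $(\xi_m\cos\pi mt,\ \nu_m\sin\pi mt)$. On the mode $m=0$ it is the linearised gradient equation, which is onto by the Morse–Smale condition. On the other modes, the $\partial_t$ terms form a self-adjoint operator with spectrum outside $(-\pi,\pi)$, while the Hessian term has norm at most $1$. So there the operator is invertible. ∎

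Now let $T$ be closed, and let $h_1,h_2,h_3$ be generic $C^2$-small functions on it. By Lemma 3, strips and triangles for the $\Gamma_{h_i}$ stay near the zero section, so the almost complex structures further out are irrelevant. By Lemma 4, $CF(\Gamma_{h_i},\Gamma_{h_j})$ is the Morse chain complex of $h_j-h_i$, which is also the Morse cochain complex of $h_i-h_j$. The resulting identifications with $H_*(T)$ and $H^*(T)$ differ by Poincaré duality.

**Lemma 5** (cf. Fukaya–Oh [FO]). *Under these identifications, the triangle product of $\Gamma_{h_1},\Gamma_{h_2},\Gamma_{h_3}$ is $\mu_T(\alpha,\beta)=(\alpha\smile\beta)\frown[T]$.*

*Proof.* We may assume $T$ connected. The ring $H^*(T)$ acts on each Floer group by counting strips with a marked point lying over a cycle. By Lemma 4 this is the Morse-theoretic cap product. Moving a marked point on a triangle into each of the three ends shows that $\mu_T$ is $H^*(T)$-bilinear. So $\mu_T$ is determined by $\mu_T(1,1)$, which for degree reasons is $0$ or $[T]$.

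The three graphs are Hamiltonian isotopic to $T$, so $\mu_T$ is isomorphic to the product of the nonzero unital ring $HF(T,T)$. Hence $\mu_T(1,1)=[T]$. ∎

## 3. Proof of Theorem 2

We choose small constants $\rho,\delta,\varepsilon,\eta$, in this order.

### Step 1. Charts

For each $i$, rotate $\mathbb R^2$ so that the $i$-th ray is the positive $q$-axis. Prolong $P_i$ to
$$Q_i=P_i\cup\big(T\times[-\rho/2,0]\big).$$
Give $Q_i$ a metric equal to $g_T+dq^2$ near the added collar, for one fixed metric $g_T$ on $T$.

By the relative Weinstein neighbourhood theorem, after shrinking $W$, the chart $W\subset T^*(T\times\mathbb R)$ extends along $Q_i$. Let $U_i\subset M$ be the resulting disc cotangent bundle of $Q_i$ of radius $\rho$. For small $\rho$, the other two legs meet $U_i$ exactly in
$$T\times\{p=\pm\sqrt3\,q,\ -\rho/2\le q\le0\}.$$

### Step 2. Rounding through the vertex

Choose a smooth function $\psi$ on $[0,\infty)$ with
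$$\psi(q)=\tfrac{q}{\sqrt3}\ \text{ near }0,\qquad \psi>0\ \text{ on }(0,1),\qquad \psi=0\ \text{ on }[1,\infty),\qquad -\tfrac1{\sqrt3}<\psi'\le\tfrac1{\sqrt3}.$$
Let $\gamma$ be the union of the graph $p=-\psi(q)$ and its reflection in the line at angle $\pi/3$. This is a smooth arc through $0$, straight near $0$, whose ends follow the rays at angles $0$ and $2\pi/3$. The reflected half is parametrised by
$$\tfrac12\big(-q-\sqrt3\,\psi(q),\ \sqrt3\,q-\psi(q)\big),\qquad q\ge0.$$
By the bounds on $\psi'$, all of $\gamma$ is therefore the graph of $-\psi$, for an extension of $\psi$ to $\mathbb R$ that is negative on $q<0$.

Round the three corners using $\delta\gamma$ and its rotations through $\pm2\pi/3$. The Lagrangians $L_i$ and $L_{i+1}$ then meet only in $U_i$, and there
$$L_i=\Gamma_{F/2},\qquad L_{i+1}=\Gamma_{-F/2},\qquad F(q)=2\delta^2\int_0^{q/\delta}\psi .$$
Here $F$ is extended over the rest of $Q_i$ by the constant $c\delta^2$, where $c=2\int_0^1\psi>0$. It has three properties:

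- Near $T$ it equals $q^2/\sqrt3$, and all critical points off $T$ have value $c\delta^2$.
- Its gradient points outward along $\partial Q_i$.
- Its $C^2$ norm is bounded independently of $\delta$.

Multiply the three metrics by one large constant, independent of $\delta$, so that $|\nabla^2F|\le\frac12$. We leave the sets $U_i$ unchanged.

On $U_i$ write $\lambda=\lambda_{\rm can}+dG_i$ with $G_i|_{P_i}=k$. The functions $G_i+F/2$ over $P_i$ and $G_{i-1}-F/2$ over $P_{i-1}$ agree on $T$, so they define a primitive $k_i$ of $\lambda|_{L_i}$. The **action** of $y\in L_i\cap L_{i+1}$ is
$$\mathcal A(y)=k_i(y)-k_{i+1}(y).$$
It equals $F(y)$, so it is $0$ on $T$ and $c\delta^2$ elsewhere.

By Stokes' theorem, a strip for $(L_i,L_{i+1})$ from $y$ to $y'$ has area $\mathcal A(y')-\mathcal A(y)$. A triangle $u$ with corners $y_i\in L_i\cap L_{i+1}$ has
$$
\begin{aligned}
\operatorname{area}(u)&=[k_3(y_2)-k_3(y_3)]+[k_2(y_1)-k_2(y_2)]+[k_1(y_3)-k_1(y_1)]\\
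&=-\mathcal A(y_1)-\mathcal A(y_2)-\mathcal A(y_3).
\end{aligned}\tag{1}
$$
In this position, then, every holomorphic triangle is constant. The remaining steps show that this picture survives a small transverse perturbation.

### Step 3. Perturbation

Choose $\varepsilon$ so that $\psi(q/\delta)$ is linear for $|q|\le2\varepsilon$. In the part of $W$ where $|z|\le2\varepsilon$ we have $L_i=T\times\ell_i$, for three distinct lines $\ell_i$ through $0$. By $C^\infty$-small Hamiltonian isotopies, replace these pieces by $\Gamma_{h_i}\times\ell_i$, with $h_i$ as in Lemma 5. We keep the names $L_i$ and $k_i$.

In $U_i$ we now have $L_i=\Gamma_{a_i}$ and $L_{i+1}=\Gamma_{b_i}$, where $F_i=a_i-b_i$ is close to $F$. Near $T$, up to a locally constant function,
$$F_i=h_i-h_{i+1}+q^2/\sqrt3. \tag{2}$$
Gradient trajectories inside $T$ are already transversely cut out. Every other trajectory between critical points leaves the region $|q|\le2\varepsilon$. So a further small perturbation outside that region makes each $F_i$ Morse–Smale.

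Call an intersection point *central* if it lies over $T$, and *outer* otherwise. Given $\eta<c\delta^2/3$, take the perturbations so small that central points have action within $\eta$ of $0$, and outer points have action within $\eta$ of $c\delta^2$. The area formulas of Step 2 still hold.

### Step 4. Strips

For the pair $(L_i,L_{i+1})$, use $J^{a_i,b_i}_t$ on $U_i$. Since $a_i$ and $b_i$ are uniformly $C^2$-bounded, this structure extends to $M$ with a $C^0$ bound independent of $\delta$ and $\eta$.

Near $\partial U_i$, the two Lagrangians are small perturbations of the fixed disjoint legs $P_{i-1}$ and $P_{i+1}$. So Lemma 3 gives a constant $\hbar$ independent of $\delta$ and $\eta$. Fix $\delta$ with $2c\delta^2<\hbar$ for all three pairs. Every strip has area at most $c\delta^2+2\eta<\hbar$, and hence lies in $U_i$.

By Lemma 4 and the fibrewise convexity of $U_i$, the strips correspond bijectively to the gradient lines of $F_i$ in $Q_i$, and they are regular. Thus $CF(L_i,L_{i+1})$ is the Morse cochain complex of $F_i$, and $CF(L_{i+1},L_i)$ is its Morse chain complex. As $\nabla F_i$ points outward, these compute $H^*(P_i)$ and $H_*(P_i)$. This gives the three isomorphisms, which visibly respect components.

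By (2), the descending manifolds of the central critical points lie in $T$ and are those of $h_i-h_{i+1}$. So the central points span a subcomplex of the Morse chain complex, and its inclusion induces $H_*(T)\to H_*(P_i)$. For $i=3$ denote this inclusion by
$$I:CF(\Gamma_{h_1},\Gamma_{h_3})\to CF(L_1,L_3).$$
Dually, discarding the outer generators gives a chain map
$$\pi_i:CF(L_i,L_{i+1})\to CF(\Gamma_{h_i},\Gamma_{h_{i+1}})$$
that induces the restriction $H^*(P_i)\to H^*(T)$.

### Step 5. Triangles

Put $W'=D^*_\varepsilon T\times\{|z|\le\varepsilon\}$. On $W'$, each $J_t^{a_i,b_i}$ is the product of $J_t^{h_i,h_{i+1}}$ with a linear complex structure on $\mathbb R^2$.

Choose the family of almost complex structures for triangles to agree with those of Step 4 on the ends, and to be a product on $W'$. Take its first factor regular for the triple $(\Gamma_{h_i})$ and its second factor linear. This can be done with a $C^0$ bound independent of $\eta$.

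By (1), a triangle with an outer corner would have area at most $3\eta-c\delta^2<0$. So all corners are central, and the area is at most $3\eta$. The three Lagrangians are disjoint near $\partial W'$. For small $\eta$, Lemma 3 therefore confines every triangle to $W'$, where we write it as $(v,w)$.

The planar component $w$ has boundary on the lines $\ell_i$. The primitive $\frac12(p\,dq-q\,dp)$ vanishes on these lines, so $w$ has zero area and $w\equiv0$. Conversely, for small $h_i$, every triangle $v$ for $(\Gamma_{h_i})$ stays in $D_\varepsilon^*T$ by Lemma 3, and gives a triangle $(v,0)$ in $M$.

It remains to check regularity. The linearised operator at $(v,0)$ is $D_v\oplus D_0$, and $D_v$ is onto by choice. The planar equation is linear, so the area argument just given shows that $D_0$ is injective.

To find the index of $D_0$, use the chart $i=1$. There $\ell_1$ and $\ell_2$ have slopes $1/\sqrt3$ and $-1/\sqrt3$, and $\ell_3$ is vertical. Translate $\ell_3$ to the left. The lines now bound an equilateral triangle whose boundary, oriented by $dp\wedge dq$, runs through $\ell_3,\ell_2,\ell_1$. Up to a homotopy of linear complex structures, $D_0$ is the linearised operator at the Riemann map onto this convex triangle. It therefore has index $0$ (see also [FSS, §4c]). Hence $D_0$ is invertible, and all triangles are regular.

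We have proved the chain-level identity
$$\mu=I\circ\mu_T\circ(\pi_1\otimes\pi_2).$$
Theorem 2 now follows from Step 4 and Lemma 5. ∎

## 4. Proof of Theorem 1

### 4.1. The fibre and the spheres

We recall the definitions of [J, §§4.2, 4.9, 5, 6]. Let $S_+$ and $S_-$ be the unit spheres in the two factors of $\mathbb R^n\times\mathbb R^n$. Put $V_-=f^{-1}(1)\cong S^{2n-1}$, and let
$$\phi_j:D^n_r\times S_-\to V_-$$
be the attaching map of the handle of $x_j$. Let $X\subset V_-$ be the complement of the interiors of their images. Its boundary components are parametrised by
$$\iota_j:S_+\times S_-\to X,\qquad \iota_j(e,e')=\phi_j(re,e').$$

Let $V_j$ be a copy of the unit sphere of $\mathbb R^n\times\mathbb R^n$. For $(e,e')\in S_+\times S_-$ and $(q,p)$ in the rectangle $R=[0,\pi/2]\times[0,r]$, put
$$\sigma_j(e,e';q,p)=\big((e\cos q,\ e'\sin q),\ p\,(-e\sin q,\ e'\cos q)\big)\in D_r^*V_j .$$
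The Liouville domain $M$ contains the plumbing of the disc bundles $D_r^*V_j$ onto a disc cotangent bundle of $V_-$. All we need is that the $D^*_rV_j$ are disjoint, and that $V_-$ meets $D_r^*V_j$ in the conormal disc bundle of $S_-$, with
$$\sigma_j(e,e';\pi/2,p)=\phi_j(pe,e').$$

For $0<q<\pi/2$, the map $\sigma_j$ is the product of the zero section with the identity in
$$T^*(S_+\times S_-)\times T^*(0,\pi/2)\subset T^*V_j. \tag{3}$$
Mark three corners of $R$:
$$z_1=(0,0),\qquad z_2=(\pi/2,0),\qquad z_3=(\pi/2,r).$$
The map $\sigma_j$ collapses $S_-$ over $z_1$, collapses $S_+$ over $z_2$, and is an embedding elsewhere.

Call an embedded arc in $R$ *admissible* if it meets the $z_i$ only at its ends, is straight near $z_1$ and $z_2$, and is vertical near $z_3$. Such an arc sweeps out a Lagrangian under $\sigma_j$. This Lagrangian is smooth over $z_1$, since on a segment $(q,p)=t(q_0,p_0)$ the map $\sigma_j$ is a smooth embedding in the variables $(e,te')$. The same argument applies over $z_2$. Over $z_3$ the Lagrangian continues smoothly into $X$.

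The spheres are as follows.

- $V_j$ is swept out by the side $z_1z_2$.
- $V_-$ is $X$ together with the pieces swept out, for all $j$, by the side $z_2z_3$.
- $V_+$ is $X$ together with the pieces swept out, for all $j$, by an admissible arc from $z_1$ to $z_3$.

Thus $V_+$ is the Lagrangian surgery of $V_-$ with all the $V_j$. It is diffeomorphic to a level set just below $x_+$, so it is a sphere.

Since these spheres are simply connected, any Lagrangian isotopy of them is Hamiltonian. The different versions of the spheres in [J] are obtained from these by such isotopies. Moreover, $R$ is a disc, so two admissible arcs joining the same marked points are isotopic through admissible arcs. We may therefore use any admissible arcs with the stated ends.

### 4.2. The Floer side

Join an interior point of $R$ to $z_1,z_2,z_3$ by three admissible arcs. Choose them to leave that point as straight segments at mutual angles $2\pi/3$, and to be otherwise disjoint. They occur in counterclockwise order in the $(q,p)$-plane, because the $z_i$ do.

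Sweep out these arcs for all $j$, and add $X$ to the third piece. This gives
$$P_1=\bigsqcup_j S_+\times D^n,\qquad P_2=\bigsqcup_j D^n\times S_-,\qquad P_3=X\cup\text{collar},$$
with common boundary $T=\bigsqcup_jS_+\times S_-$.

The first tripod condition holds by (3). For the second, note that $\Theta$ is the union of the topological sphere $P_2\cup P_3$ with the spheres forming $P_1\cup P_2$. Each of the latter meets the former in a connected set. So $\Theta$ is simply connected, and $\lambda$ has a primitive on it.

By §4.1, the rounded Lagrangians $L_1,L_2,L_3$ are Hamiltonian isotopic to $V_+$, $\bigsqcup_jV_j$ and $V_-$. Theorem 2 and Poincaré duality on $S_\pm$ give
$$HF(V_+,V_j)\cong H_*(S_+),\qquad HF(V_j,V_-)\cong H_*(S_-),\qquad HF(V_+,V_-)\cong H_*(X).$$
For $\alpha\in H^*(S_+)$ and $\beta\in H^*(S_-)$ we have
$$(\alpha\times\beta)\frown[S_+\times S_-]=(\alpha\frown[S_+])\times(\beta\frown[S_-]).$$
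So the triangle product is
$$H_*(S_+)\otimes H_*(S_-)=H_*(S_+\times S_-)\xrightarrow{\ (\iota_j)_*\ }H_*(X). \tag{4}$$

### 4.3. The flow side

For any Morse–Smale metric, $\mathrm{Fl}(x_+,x_-)$ is a compact manifold with boundary
$$\bigsqcup_j\mathrm{Fl}(x_+,x_j)\times\mathrm{Fl}(x_j,x_-),$$
included by concatenation [W, Theorem 2.3]. Its interior is the complement of the attaching spheres in $V_-$. Hence the inclusion $X\subset\mathrm{Fl}(x_+,x_-)$ is a homotopy equivalence. We must show that $\iota_j$ is homotopic to the inclusion of the $j$-th boundary component.

Choose coordinates $(v,w)\in\mathbb R^n\times\mathbb R^n$ at $x_j$, orthonormal at the origin, with stable manifold $\{w=0\}$ and unstable manifold $\{v=0\}$. In a small box $|v|,|w|\le\varepsilon$, the flow strictly decreases $|v|$ and strictly increases $|w|$ wherever they are nonzero.

To a trajectory entering the box at $(v,w)$ and leaving it at $(v',w')$, assign
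$$E=(v/\varepsilon,\ w'/\varepsilon)\in S_+\times S_- .$$
The two components of $E$ identify $\mathrm{Fl}(x_+,x_j)$ with $S_+$ and $\mathrm{Fl}(x_j,x_-)$ with $S_-$. With these identifications, $E$ retracts a small collar of the $j$-th boundary component onto that component. Like any such retraction, it is homotopic within the collar to the identity.

The attaching sphere is framed by the coordinate $v$. So, for small $t>0$, the map $\iota_j$ is homotopic to the map $c_t$ sending $(e,e')$ to the trajectory through $(te,\varepsilon e')$. As $t\to0$, these trajectories accumulate only on trajectories broken at $x_j$. For small $t$, therefore, $c_t$ lands in the collar, and $c_t\simeq E\circ c_t$.

Finally, $E\circ c_t$ is homotopic to the identity of $S_+\times S_-$. Its second component is $e'$. Its first component is deformed to $e$ by following $v/|v|$ along the trajectory from entry to exit, where $v$ never vanishes.

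Thus composition in the flow category is also given by (4). This proves Theorem 1. ∎

For $n=2$, the four products of basis elements in (4) are a point, the meridian, the framed longitude and the boundary torus of the $j$-th component of the attaching link. This recovers the explicit description in [J].
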